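# Min-Cost Disjoint Paths in Planar Graphs: Two Paths, Few Faces, Linear Programs

Claude

*Autonomous unpublished manuscript*

**Abstract**

For every fixed $k$, Schrijver's algorithm finds $k$ vertex-disjoint paths in a planar digraph in polynomial time, even if each path may use only its own set of arcs. We show that this theorem has no weighted counterpart unless FPT = W[1]. The obstruction appears already for two paths in an undirected planar graph, when each path has its own length function or its own set of edges. Without any complexity assumption, linear programs for this problem need size $N^{\Omega(\log N)}$. For two paths with individual lengths, we also determine exactly which prescriptions of terminals to common faces make the problem polynomial. Finally, for one common length function and many paths in a planar digraph, we obtain hardness when the terminals form just three nested blocks on the outer face.

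## 1 Introduction

We begin with notation. A *plane graph* is a graph, possibly with parallel edges, drawn in the plane without crossings. Each edge has two *darts*, one in each direction. A *length function* gives every dart either a nonnegative integer, written in binary, or the value $\infty$. It is *symmetric* if opposite darts have equal lengths. Digraphs and forbidden edges are modelled by infinite lengths.

An instance of MIN-COST $k$-DISJOINT PATHS consists of a plane graph, distinct terminals $s_1,t_1,\ldots,s_k,t_k$, and length functions $\ell_1,\ldots,\ell_k$. The task is to find vertex-disjoint paths $P_i$ from $s_i$ to $t_i$ that minimize $\sum_i\ell_i(P_i)$. The special case $\ell_1=\cdots=\ell_k$ is MIN-SUM DISJOINT PATHS.

In general digraphs, deciding whether two disjoint paths exist is NP-complete [8]. Schrijver [16] proved that in planar digraphs the problem is polynomial for every fixed $k$. This remains true when each path is restricted to its own set of arcs [17], and the algorithms for disjoint shortest paths in planar graphs use this stronger form [1, 14]. In our terms, one can decide in polynomial time whether the optimum is finite.

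Much less has been published about computing the optimum. Li, McCormick, and Simchi-Levi [13] studied disjoint paths with individual costs. They proved NP-hardness for two paths in general graphs, and polynomial solvability for fixed $k$ in acyclic digraphs. For a common length function, Björklund and Husfeldt [2] gave a randomized algorithm for two paths in unweighted undirected graphs. In planar graphs there are algorithms for special positions of the terminals [3, 5, 6, 11, 12].

This leaves the question whether Schrijver's theorem can be extended to minimize length. The question is usually asked for a common length function and unrestricted paths. We settle it in the generality in which the theorem itself holds, with individual arc sets, and there the answer is negative:

**Theorem 1.** *Unless FPT = W[1], MIN-COST 2-DISJOINT PATHS has no polynomial-time algorithm, even if $t_1$ and $t_2$ lie on the outer face. This holds in each of the following settings:*

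1. *$\ell_1$ and $\ell_2$ are symmetric, positive, and finite.*
2. *There is one length function, and each path is restricted to its own acyclic set of arcs.*

The second setting should be compared with [13], where the whole digraph is acyclic. Our construction also gives an unconditional lower bound. The *extension complexity* of a polyhedron is the least number of inequalities in a linear system, with extra variables and equations allowed, whose solution set projects onto it.

**Theorem 2.** *For infinitely many $N$ there is an $N$-vertex plane graph with disjoint edge sets $E_1,E_2$ and terminals such that the polyhedron*
$$\mathrm{conv}\{\chi^{P_1\cup P_2} : P_1\subseteq E_1,\ P_2\subseteq E_2 \text{ are disjoint paths joining their terminals}\}+\mathbb R_{\ge0}^{E_1\cup E_2}$$
*has extension complexity $N^{\Omega(\log N)}$.*

We next locate the boundary of tractability. For a common length function, Colin de Verdière and Schrijver [5] solved the case in which all sources lie on one face and all sinks on another. Kobayashi and Sommer [12] solved the undirected case of two paths with terminals on two faces. The next two theorems allow digraphs and individual lengths.

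**Theorem 3.** *Suppose that there are two distinct faces such that every pair has one terminal on each. Then MIN-COST $k$-DISJOINT PATHS is solvable in polynomial time, even if $k$ is part of the input.*

**Theorem 4.** *MIN-COST 2-DISJOINT PATHS is solvable in polynomial time if the two terminals of one pair share a face. The other pair may lie anywhere.*

Together with Theorem 1, they give a complete classification:

**Theorem 5.** *Fix a partition of $\{s_1,t_1,s_2,t_2\}$, and restrict MIN-COST 2-DISJOINT PATHS to instances in which the terminals of each part share a face. The problem is polynomial if some part contains $\{s_1,t_1\}$ or $\{s_2,t_2\}$, or if there are only two parts. Otherwise it is not polynomial unless FPT = W[1].*

Our last result concerns a common length function and many paths, with all terminals on the outer face, a case raised in [5]. A *nested block* is a sequence of consecutive terminals in which the first is paired with the last, the second with the second last, and so on. Two blocks covering all terminals form one block after a cyclic shift. One block is polynomial by the proof of Theorem 3 (see also [11]). In digraphs, tractability stops there:

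**Theorem 6.** *Unless FPT = W[1], MIN-SUM DISJOINT PATHS in planar digraphs, with $k$ part of the input, has no polynomial-time algorithm even if all terminals lie on the outer face and form three nested blocks.*

The hardness proofs start from the W[1]-complete problem MULTICOLORED CLIQUE [7]: given a graph with $r$ color classes of vertices, decide whether it has a clique with one vertex in each class. The parameter is $r$. The main step is to let $r$ independent choices meet pairwise in the plane, using only costs that planar paths can express. We add the choices one at a time, and each addition multiplies the size by a constant and introduces a new scale of weights. Recursions with such growth are familiar from lower bounds for parametric shortest paths [4, 9], although the gadgets here are different.

## 2 Folded Grids

This section reduces MULTICOLORED CLIQUE to an intermediate problem on grids.

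Fix $n\ge1$, and let $X=\{-n,\ldots,n\}$. Order $D=X\times X$ lexicographically. For $z\in D$, call the first coordinate $\hat z$ the *head* and the second coordinate $\check z$ the *tail*. A function $c:D\times D\to\mathbb Z$ is *Monge* if
$$c(y,z)+c(y',z')\le c(y,z')+c(y',z)\qquad\text{whenever } y\le y',\ z\le z'.$$
Sums, positive multiples, and transposes of Monge functions are Monge. Functions of one argument are Monge, and so is $|g(y)-g(z)|$ for nondecreasing $g$. We need one more example.

**Lemma 1.** *For $\theta\in\{0,1\}$, the function $\kappa_\theta(z,y)=\theta|\check z-\hat y|-2\hat z\hat y$ is Monge.*

*Proof.* It suffices to show that the increase of $\kappa_\theta$, as $\hat y$ goes from $b$ to $b+1$, is nonincreasing in $z$. This increase is $\theta\varepsilon-2\hat z$, where $\varepsilon=1$ if $\check z\le b$ and $\varepsilon=-1$ otherwise. For fixed $\hat z$ it is nonincreasing in $\check z$. When $\hat z$ grows, the second term drops by at least 2 and the first rises by at most 2. □

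A *folded grid* $\Gamma$ is an array of cells with $h$ rows, numbered from the bottom, and an even number $w$ of columns. Every horizontally adjacent pair of cells carries a Monge function, which is zero unless specified. Some vertically adjacent pairs are *tied*.

An *assignment* $\sigma$ maps the cells to $D$, and its *cost* is the sum of all the Monge functions. It is *admissible* if tied cells have equal heads and the *fold condition* holds:
$$\hat\sigma(1,j)=-\hat\sigma(1,w+1-j)\qquad(1\le j\le w).$$
Let $\|\Gamma\|=1+\sum_c\max|c|$, where $c$ ranges over the Monge functions of $\Gamma$. Every assignment has cost greater than $-\|\Gamma\|$.

We may also *require* horizontally adjacent cells to have equal heads or equal values. To impose a set of such requirements, let $B$ be the current value of $\|\Gamma\|$. Add the term $B|g(y)-g(z)|$ to each pair concerned, where $g$ is the head or the rank in $D$, respectively. An assignment that violates a requirement then costs at least 1, and all other costs are unchanged.

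**Lemma 2.** *In time $2^{O(r)}n^{O(1)}$ one can construct a folded grid $\Gamma_r$ with $4^{r-1}$ rows and at most $4^r$ columns, together with cells $u_i$ in row 1 for $1\le i\le r$ and cells $u_{ij}$ for $1\le i<j\le r$, such that:*

1. *Every admissible assignment has nonnegative cost.*
2. *Every admissible assignment of cost zero satisfies $\sigma(u_{ij})=(\hat\sigma(u_j),\hat\sigma(u_i))$ for all $i<j$.*
3. *Every vector in $X^r$ equals $(\hat\sigma(u_1),\ldots,\hat\sigma(u_r))$ for some admissible assignment of cost zero.*

*Proof.* The grid $\Gamma_1$ has one row, two columns, and cost zero, and $u_1$ is its left cell. Suppose that $\Gamma=\Gamma_r$ has $h$ rows and $w$ columns, and put $\lambda=\|\Gamma\|$. To build $\Gamma_{r+1}$, replace each cell $p$ by the following $4\times4$ tile, and then add one border column on each side.

```
row 4:   A  A  Q  A
row 3:   P  Z  Q  A
row 2:   P  A  A  A
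row 1:   P  P  P  P
```

Inside a tile, $(i,j)$ denotes row $i$ and column $j$. Let $q$ be the cell above $p$ in $\Gamma$, if there is one.

*Old values*: Require the four cells in row 1 of the tile to have equal values. Tie $(1,1)$ to $(2,1)$, and $(2,1)$ to $(3,1)$. Tie the two Q-cells to each other, and tie $(4,3)$ to the cell above it, if any. Put the old Monge function between $p$ and its right neighbor on the adjacent cells in row 1 of their tiles.

*New value*: Use ties and requirements to make the heads equal along the path
$$(4,1),(4,2),(3,2),(2,2),(2,3),(2,4),(3,4),(4,4).$$
This path consists of Z and all the A-cells. Require its last cell to have the same head as the first cell of the corresponding path in the next tile to the right. Each old row $i$ thus gives one long path.

In each border column, tie all consecutive cells. For odd $i$, require the left end of the long path to have the same head as the adjacent border cell. For even $i$, do the same at its right end.

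*Crossing*: Put the function $\lambda\kappa_1$ between Z and the P-cell on its left. If $q$ exists, put $\lambda\kappa_\theta$ between Z and the Q-cell on its right, where $\theta=1$ if $p$ and $q$ are tied in $\Gamma$ and $\theta=0$ otherwise. In both functions the value of Z is the first argument.

The requirements are imposed last, as described before the lemma.

Consider an admissible assignment of $\Gamma_{r+1}$ that meets all requirements. The bottom rows of the tiles define an assignment $\sigma$ of $\Gamma$. It satisfies the fold condition, but possibly not the ties. The fold condition also gives the two border columns opposite heads, say $a$ on the left and $-a$ on the right. Hence the Z-cell in the tile of a cell $p$ of old row $i$ has value $((-1)^{i-1}a,\beta_p)$ for some $\beta_p\in X$.

Conversely, every $\sigma$ satisfying the fold condition, together with any $a\in X$ and any $\beta_p\in X$, arises in this way.

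Let $H_i$ be the sum of the heads in row $i$ of $\sigma$, and let $H_{h+1}=0$. Put
$$T=\sum_p|\beta_p-\hat\sigma(p)|+\sum_{q\text{ above }p,\ \text{tied}}|\beta_p-\hat\sigma(q)|.$$
The cost of the new assignment is
$$\mathrm{cost}_\Gamma(\sigma)+\lambda T-2\lambda a\sum_{i=1}^h(-1)^{i-1}(H_i+H_{i+1}).$$
The last sum telescopes to $H_1$, and $H_1=0$ by the fold condition. So the cost is exactly $\mathrm{cost}_\Gamma(\sigma)+\lambda T$.

If $T\ge1$, this is positive by the choice of $\lambda$. If $T=0$, then $\beta_p=\hat\sigma(p)$ for every $p$, and $\sigma$ satisfies all ties of $\Gamma$. Property 1 follows by induction. Moreover, the new assignments of cost zero come precisely from the admissible assignments $\sigma$ of cost zero, with arbitrary $a$ and with $\beta_p=\hat\sigma(p)$.

Let $u_{r+1}$ be the bottom cell of the left border. For $i\le r$, let $u_{i,r+1}$ be the Z-cell in the tile of $u_i$. Since $u_i$ lies in row 1, this cell has value $(a,\hat\sigma(u_i))$ at cost zero. Replace every old designated cell by cell $(1,1)$ of its tile. Properties 2 and 3 now follow.

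The new grid has $4h$ rows and $4w+2$ columns, so $\Gamma_r$ has $(2\cdot4^r-2)/3$ columns. Each step multiplies $\|\Gamma\|$ by at most $2^{O(r)}n^{O(1)}$. All numbers therefore have $O(r^2+r\log n)$ bits. □

Now take an instance of MULTICOLORED CLIQUE with $r\ge2$. Pad the color classes with isolated vertices, and identify each class with $X$.

*Validation*: For all $i<j$, add to $\Gamma_r$ a cost that depends only on the value $(x_j,x_i)$ of $u_{ij}$. It is 0 if vertex $x_i$ of class $i$ is adjacent to vertex $x_j$ of class $j$, and 1 otherwise. This cost can be absorbed into a Monge function incident with $u_{ij}$.

Call the resulting grid $\Gamma^*$. The three properties in Lemma 2 give:

**Lemma 3.** *Every admissible assignment of $\Gamma^*$ has nonnegative cost. One of cost zero exists if and only if there is a multicolored clique.*

## 3 Two Paths

This section contains the proof of Theorem 1. Let $\Gamma$ be $\Gamma^*$ or $\Gamma_r$, with $r\ge2$. It has an even number $h\ge4$ of rows, and we write $2g$ for its number of columns. Put $m=|D|$ and $\Lambda=\|\Gamma\|$.

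We first build a plane graph with integer edge *weights*, which may be negative. They are turned into lengths at the end. Unspecified weights are zero.

A *ribbon* consists of $m$ horizontal *lanes* labelled by $D$. It is *upright* if the labels increase from bottom to top, and *inverted* if they decrease. The *key* of lane $z$ is $\hat z$ in an upright ribbon and $-\hat z$ in an inverted one. In both cases keys are nondecreasing from bottom to top.

Ribbons are stacked in a strip $0\le x\le L$. We subdivide edges so that every edge in the strip advances $x$ by exactly one. A path is *straight* if $x$ is strictly monotone along it. We use two gadgets, each occupying an interval of $x$.

*Link gadget*: This gadget realizes a Monge function $c$ in one ribbon. Identify $D$ with $\{1,\ldots,m\}$ in order. Place a vertex $[i,j]$ at the point $(j-i,i+j)$ for all $1\le i,j\le m$. Join $[i,j]$ to $[i-1,j]$ with weight 0, and to $[i,j+1]$ with weight $c(i,j+1)-c(i,j)$, whenever these vertices exist.

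Lane $y$ enters horizontally from the left and ends at $[y,1]$, and this entering piece has weight $c(y,1)$. Lane $z$ leaves $[1,z]$ horizontally to the right. The drawing is plane. For an inverted ribbon we reflect it vertically.

For each $j<z$, a straight path from lane $y$ to lane $z$ uses one edge $[i,j][i,j+1]$, where $i\le y$. By the Monge inequality this edge has weight at least $c(y,j+1)-c(y,j)$. The path therefore has weight at least $c(y,z)$, and the path through $[y,z]$ attains this value.

*Tie gadget*: This gadget involves two adjacent ribbons. Merge their lanes by key, keeping the order within each ribbon and putting the lower ribbon first among equal keys. Reach this order by exchanging adjacent lanes, each pair at most once, and then undo the exchanges. Every exchange is a crossing, which becomes a vertex shared by the two lanes.

A lower lane $y$ meets an upper lane $z$ if and only if $\mathrm{key}(y)>\mathrm{key}(z)$. Give the lower lane weight $-\Lambda\,\mathrm{key}(y)$ and the upper lane weight $\Lambda\,\mathrm{key}(z)$. Two disjoint lanes thus contribute $\Lambda$ times the nonnegative integer $\mathrm{key}(z)-\mathrm{key}(y)$, which we call their *gap*.

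*Layout*: Stack ribbons $-h,\ldots,h$ from bottom to top, with exactly the negative ones inverted. From left to right, the strip has an initial window followed by *positions* $1,\ldots,g$. Each ribbon has a link gadget between consecutive positions. A position contains only tie gadgets, each in its own interval.

For $i\ge1$, position $j$ of ribbon $i$ represents cell $(i,g+j)$, and position $j$ of ribbon $-i$ represents cell $(i,g+1-j)$. The link gadgets of these ribbons realize the corresponding Monge functions of $\Gamma$. The function between $(i,g)$ and $(i,g+1)$ is realized in the initial window of ribbon $i$. The lanes of ribbons $-i$ and $0$ pass through that window unchanged. The link gadgets of ribbon 0 realize the zero function.

Insert a tie gadget for every tie of $\Gamma$. At every position, also tie ribbon 0 to ribbons $1$ and $-1$. The gaps at these last two ties vanish exactly when ribbons $1$ and $-1$ have the same key as ribbon 0. This expresses the fold condition.

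*Connections*: At $x=0$, join lane $z$ of ribbon $i$ to lane $z$ of ribbon $-i$, for all $i\ge1$ and $z\in D$. These edges are drawn as nested arcs. Inside the innermost arc, join all lanes of ribbon 0 to a new vertex $s_1$.

At $x=L$, let all lanes of ribbon $i$ end in one vertex $o_i$. Add the edges $o_{-i}o_{i+2}$ for $0\le i\le h-2$, drawn as arcs nested around $o_1$. Put
$$s_2=o_1,\qquad t_1=o_{-h},\qquad t_2=o_{-h+1}.$$
The resulting graph $G$ is plane, and $t_1,t_2$ lie on its outer face.

Let $G_1$ consist of the even ribbons and their connecting edges, and let $G_2$ consist of the odd ones. These subgraphs share no edge. Following them from $s_1$ and $s_2$, we traverse the ribbons in the orders
$$0,2,-2,4,-4,\ldots,h,-h\qquad\text{and}\qquad 1,-1,3,-3,\ldots,h-1,-(h-1).$$

Ribbons of equal parity share no vertex. Hence $G_c$ is a layered graph, with $s_c$ as its first layer and $t_c$ as its last. Call an $s_c$–$t_c$ path in $G_c$ *forward* if it advances one layer at each step. Let $L_c$ be the number of edges of a forward path.

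Write $\omega(e)$ for the weight of an edge $e$, and define
$$M=1+\sum_e|\omega(e)|,\qquad \ell(e)=M+\omega(e)>0,\qquad K=M(L_1+L_2).$$

**Lemma 4.** *Any two disjoint paths $P_c\subseteq G_c$ from $s_c$ to $t_c$ have total length at least $K$. If equality holds, the paths are forward, and their lanes form an admissible assignment of cost zero. Conversely, every such assignment arises from a pair of total length $K$.*

*Proof.* If one of the paths is not forward, then together they have at least $L_1+L_2+1$ edges. Their total weight is greater than $-M$, so their length exceeds $K$.

Suppose that both are forward. They are then straight in every ribbon, and each stays on one lane throughout a position. These lanes define an assignment $\sigma$ of $\Gamma$. By the properties of the gadgets, the total length is at least
$$K+\mathrm{cost}_\Gamma(\sigma)+\Lambda\cdot(\text{sum of all gaps}).$$
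Disjointness makes every gap nonnegative. If some gap is positive, the displayed quantity exceeds $K$, because $\Lambda=\|\Gamma\|$. If all gaps vanish, then $\sigma$ is admissible and has nonnegative cost. This proves the first two assertions.

For the converse, take an admissible assignment of cost zero and follow its lanes. In ribbon 0, at each position, use a lane with the same head as the lane used in ribbon 1. Cross every link gadget at minimum weight. All gaps vanish, so the paths are disjoint and have total length $K$. □

Apply this construction to $\Gamma^*$. For the first setting of Theorem 1, give $P_c$ the symmetric length $\ell$ on $G_c$ and length $K+1$ on all other edges. For the second, orient each $G_c$ forward and restrict $P_c$ to it.

By Lemmas 3 and 4, a solution of length at most $K$ exists if and only if there is a multicolored clique. The instance is built in time $2^{O(r)}n^{O(1)}$. A polynomial-time algorithm would therefore put MULTICOLORED CLIQUE in FPT, which proves Theorem 1.

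## 4 Extended Formulations

Here we derive Theorem 2. Kaibel and Weltge [10] proved that the correlation polytope
$$\mathrm{conv}\{bb^{\mathsf T}:b\in\{0,1\}^d\}$$
has extension complexity at least $1.5^d$. Passing to a face or to a linear image does not increase extension complexity.

Apply Section 3 to $\Gamma_r$ with $n=2^r$, and let $E_c=E(G_c)$. The graph has $N=2^{O(r)}$ vertices. Since $\ell$ is positive, Lemma 4 shows that the points of length $K$ form a face of the polyhedron in Theorem 2. This face is the convex hull of the optimal pairs of paths.

Fix a surjection $\pi:X\to\{0,1\}^r$. An optimal pair defines heads $x_i=\hat\sigma(u_i)$, and hence a vector
$$b=(\pi(x_1),\ldots,\pi(x_r))\in\{0,1\}^{r^2}.$$
By Property 3 of Lemma 2, every such vector occurs.

By Property 2, each entry of $bb^{\mathsf T}$ is determined by the value of one cell $u_{ij}$. For each $z\in D$, the indicator of $\sigma(u_{ij})=z$ is an edge coordinate, namely that of an edge on lane $z$ at the position representing $u_{ij}$. Thus $bb^{\mathsf T}$ is a linear function of the incidence vector of the pair.

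The face therefore maps linearly onto the correlation polytope with $d=r^2$. This gives the lower bound $1.5^{r^2}=N^{\Omega(\log N)}$.

## 5 Terminals on Two Faces

We now turn to algorithms, starting with Theorem 3. The method represents paths by potentials on faces, as is classical for planar flows and as in [5, 16]. We use a separate potential for each path.

Let $u\ne v$ be vertices of a loopless plane graph, and let $k\ge2$. A *fan* is a sequence $P_1,\ldots,P_k$ of $u$–$v$ paths that leave $u$ in this clockwise order, share no edge, and share no vertex except $u$ and $v$. Its cost is $\sum_i\ell_i(P_i)$.

A *unit flow* is a nonnegative integer function on darts with net outflow 1 at $u$, $-1$ at $v$, and 0 elsewhere.

**Lemma 5.** *Suppose that a fan of finite cost exists. In polynomial time one can find unit flows $f_1,\ldots,f_k$ whose supports pairwise share no vertex except $u$ and $v$, and whose cost $\sum_{i,d}\ell_i(d)f_i(d)$ is at most that of every fan.*

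*If a dart $e$ is prescribed, the same holds with fans restricted to those in which $P_k$ uses $e$, and with the additional conclusion $f_k(e)\ge1$.*

*Proof.* For a path $P$, let $\varphi_P$ equal 1 on its darts, $-1$ on their opposites, and 0 elsewhere. Fix a $u$–$v$ path $R$. For an integer function $p$ on faces, put
$$\varphi^p(d)=\varphi_R(d)+p(\text{face right of }d)-p(\text{face left of }d).$$
The positive part of $\varphi^p$ is a unit flow. Every circulation in a plane graph is a difference of face potentials, so every $u$–$v$ path $P$ satisfies $\varphi_P=\varphi^p$ for some $p$.

A *corner* at a vertex is the angle between two consecutive edges. At each vertex $x\notin\{u,v\}$, choose integers $\rho(\gamma)$ on the corners so that crossing any dart $d$ leaving $x$, from left to right, increases $\rho$ by $\varphi_R(d)$. This is possible because $\varphi_R$ has net outflow zero at $x$.

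Given potentials $p_1,\ldots,p_k$, define
$$\eta_i(\gamma)=\rho(\gamma)+p_i(\text{face containing }\gamma).$$
Crossing $d$ increases $\eta_i$ by $\varphi^{p_i}(d)$. In particular, $\eta_i$ is constant around $x$ exactly when $\varphi^{p_i}$ vanishes on all darts at $x$.

For all corners $\gamma,\gamma'$ at a common vertex outside $\{u,v\}$, impose
$$\eta_i(\gamma)\ge\eta_{i+1}(\gamma')\quad(1\le i<k),\qquad \eta_k(\gamma)+1\ge\eta_1(\gamma').\tag{1}$$
If $\ell_i(d)=\infty$, impose $\varphi^{p_i}(d)\le0$. Otherwise introduce a variable $f_i(d)\ge0$ with $f_i(d)\ge\varphi^{p_i}(d)$. If $e$ is prescribed, impose $\varphi^{p_k}(e)\ge1$. The objective is to minimize $\sum\ell_i(d)f_i(d)$.

In the potential columns, each row of this system has at most one entry $+1$ and one entry $-1$. Apart from nonnegativity, each variable $f_i(d)$ occurs in one row. The matrix is therefore totally unimodular, and an integer optimum can be found in polynomial time [15]. We may take $f_i$ to be the positive part of $\varphi^{p_i}$.

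We first check disjointness. Summing the extreme cases of (1) at a vertex gives
$$\sum_i(\max\eta_i-\min\eta_i)\le1.$$
So at most one $\eta_i$ is nonconstant there, and at most one flow uses the vertex.

It remains to show that every fan under consideration gives a feasible point of the same cost. A fan divides the sphere into regions $S_0,\ldots,S_{k-1}$, with $S_{i-1}$ on the left of $P_i$ and $S_i$ on its right, where $S_k=S_0$. Choose $p_k$ with $\varphi^{p_k}=\varphi_{P_k}$. For $i<k$, obtain $p_i$ from $p_k$ by adding 1 on the faces in $S_i\cup\cdots\cup S_{k-1}$. Then $\varphi^{p_i}=\varphi_{P_i}$.

At a vertex not on $P_k$, the function $\eta_k$ is constant, and the indices of the regions containing its corners differ by at most one. Moreover, $\eta_i-\eta_k$ is the indicator that this index is at least $i$. Hence (1) holds.

At an internal vertex of $P_k$, the function $\eta_k$ takes some value $\alpha$ on the left and $\alpha+1$ on the right. Every other $\eta_i$ equals $\alpha+1$ on both sides. Again (1) holds. □

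**Proof of Theorem 3.** Exchange $s_i$ with $t_i$ and reverse $\ell_i$ where necessary, so that all sources lie on one face and all sinks on the other. Add a vertex $u$ in the first face, adjacent to all sources, and a vertex $v$ in the second, adjacent to all sinks.

Give the darts $(u,s_i)$ and $(t_i,v)$ length zero under $\ell_i$. All other lengths of new darts are infinite. Number the pairs in the clockwise order of the edges at $u$.

Solutions now correspond to fans. Apply Lemma 5, and extract one $u$–$v$ path from each flow. These paths give a solution whose cost is at most the optimum. If the linear program is infeasible, there is no solution of finite cost. □

The proof only needs that $u$ and $v$ can be added without crossings. It therefore also applies to one nested block on a single face.

## 6 A Pair on a Common Face

This section establishes Theorems 4 and 5.

**Proof of Theorem 4.** Assume that $s_2$ and $t_2$ share a face. Number the darts $d_0,\ldots,d_{\mu-1}$, and replace $\ell_i(d_j)$ by $2^\mu\ell_i(d_j)+2^j$. Lengths become positive, and shortest paths become unique. An optimum for the new lengths is optimal for the old ones.

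Draw a new edge in the common face, and let $e$ be its dart from $t_2$ to $s_2$. Put $\ell_2(e)=0$, and make all other lengths on this edge infinite. We now seek an $s_1$–$t_1$ path and a directed cycle through $e$ that are disjoint. Suppose that a solution of finite cost exists, and let $(P,C)$ be optimal.

Compute the $\ell_1$-shortest $s_1$–$t_1$ path $W$. If $W$ avoids $C$, then $P=W$, and a shortest-path computation in the remaining graph finds $C$. We record the solution obtained in this way, if any, and consider the other case.

*Guessing*: Let $a$ and $b$ be the first and last vertices of $W$ on $C$. Put $A=W[s_1,a]$ and $B=W[b,t_1]$. Let $p$ be the last vertex of $A$ on $P$, and let $q$ be the first vertex of $B$ on $P$. We try all choices of $p,a,b,q$.

The path $W[s_1,p]$ avoids $C$ and is the unique shortest path between its ends. Optimality therefore gives $P[s_1,p]=W[s_1,p]$. Similarly, $P[q,t_1]=W[q,t_1]$. It follows that $P[p,q]$ meets $A\cup B$ only at its ends, while $C$ meets $A\cup B$ only at $a$ and $b$.

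If $a=b$, also guess the two edges of $C$ at this vertex. Delete all edges there except these two and the two edges of $W$. In either possible cyclic arrangement, the four edges split into two consecutive pairs, each containing one edge of $C$ and one of $W$. Split the vertex accordingly into adjacent vertices $a\in A$ and $b\in B$. Give the new edge $\ell_2$-length zero and $\ell_1$-length infinity in both directions.

Any solution after this splitting gives a solution of no greater cost before it. So we may assume $a\ne b$.

*Reduction to a fan*: Contract $A$ to a vertex $u$ and $B$ to a vertex $v$, and delete loops. The three paths
$$P[p,q],\qquad C[a,b],\qquad\text{the reverse of }C[b,a]$$
form a fan in some order. Give them the length functions $\ell_1$, $\ell_2$, and the reverse of $\ell_2$, respectively.

For the first path, forbid every edge that meets $A\cup B$ outside $\{p,q\}$. For the other two, forbid every edge that meets $A\cup B$ outside $\{a,b\}$. Guess the cyclic order and which path contains the edge of $e$. Number that path last, and apply Lemma 5 with the appropriate dart of this edge prescribed.

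*Recovery*: The flow for $P[p,q]$ contains a $p$–$q$ path. Extend it along $W$ to an $s_1$–$t_1$ path.

Add the flow for $C[a,b]$ to the reverse of the remaining flow. In the uncontracted graph this is a nonnegative circulation that is positive on $e$, so it contains a directed cycle through $e$. Lemma 5 and the forbidden edges ensure that this cycle avoids the path just constructed.

For the correct guesses, their total cost is at most that of $(P,C)$. There are polynomially many guesses, and we return the cheapest valid solution found. □

**Proof of Theorem 5.** If a part contains a pair, apply Theorem 4. Otherwise every part has at most two terminals. If there are only two parts, apply Theorem 3, or Theorem 4 if their faces coincide.

In all remaining cases, at most one part has two terminals, and these belong to different pairs. The first setting of Theorem 1 has symmetric lengths, so we may exchange $s_i$ and $t_i$ freely. That part can thus be taken to be $\{t_1,t_2\}$, and Theorem 1 applies. □

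## 7 Three Nested Blocks

It remains to prove Theorem 6. We modify the strip built from $\Gamma^*$ in Section 3. Remove ribbon 0, the vertex $s_1$, and all edges between the vertices $o_i$. In place of ribbon 0, stack two copies of the following gadget.

*Mirror*: A mirror has an upper half of $g$ upright ribbons and a lower half of $g$ inverted ribbons. In each half, number them $1,\ldots,g$ from the outside inwards. Join equally numbered ribbons at $x=0$, lane to equally labelled lane, by nested arcs.

There are no gadgets in the initial window. In each half, tie ribbons $1,\ldots,j$ consecutively at position $j$. The link of ribbon $i$ between positions $j$ and $j+1$ realizes $\Lambda|\hat y-\hat z|$ if $j<i$, and zero otherwise. No tie joins the two halves.

Suppose that all gaps and link costs in a mirror vanish. Then its two outermost ribbons have equal heads at each position $j$, since the equality is transmitted along the two ribbons numbered $j$. Their keys are therefore opposite.

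Conversely, any sequence of heads $x_1,\ldots,x_g$ on the outermost ribbons extends to a choice with all gaps and link costs zero. In ribbon $i$, use head $x_{\max(i,j)}$ at position $j$.

At every position, tie ribbon 1 to the top of the upper mirror, tie the two mirrors to each other, and tie the bottom of the lower mirror to ribbon $-1$. Each mirror negates the key, so these ties again express the fold condition.

*Directions and terminals*: Direct the ribbons alternately leftwards and rightwards, in their order in the stack. Two ribbons joined at $x=0$ have an even number of ribbons between them, so their directions are opposite. Direct the connecting edges from the leftward ribbon to the rightward one.

As before, each ribbon ends in one vertex at $x=L$. The end vertices of two joined ribbons form a source–sink pair. All terminals lie on the outer face, and they form three nested blocks: one for each mirror and one for the grid.

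Give every arc $e$ the length $M+\omega(e)$, where $M=1+\sum_e|\omega(e)|$. There are $h+2g$ pairs. Set
$$K'=M(2L+1)(h+2g).$$

**Lemma 6.** *There are disjoint paths of total length at most $K'$ if and only if there is a multicolored clique.*

*Proof.* Deleting the connecting arcs at $x=0$ separates every source from its sink, because the halves of a mirror are not tied. Every path must therefore travel from $x=L$ to $x=0$, use a connecting arc, and return. It has at least $2L+1$ arcs.

In a solution of length at most $K'$, every path has exactly $2L+1$ arcs, by the choice of $M$. It goes straight to the left and then straight to the right. It cannot change ribbons at a crossing, since the other ribbon has the opposite direction. Each path thus follows its own two ribbons.

The calculation in Lemma 4 now applies. A positive gap or a nonzero mirror link contributes at least $\Lambda$ and makes the total weight positive. Hence all of them vanish, and the lanes form an admissible assignment of $\Gamma^*$ of cost zero.

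Conversely, such an assignment extends through the two mirrors and gives disjoint paths of length $K'$. Lemma 3 finishes the proof. □

The construction takes time $2^{O(r)}n^{O(1)}$, and Theorem 6 follows.

## 8 Concluding Remarks

Theorem 1 needs different length functions or different arc sets for the two paths. It makes no claim about a fixed number of unrestricted paths with a common length function. With common access to all edges, the two paths could take shortcuts through each other's ribbons.

The lengths in our $N$-vertex instances have $O(\log^2N)$ bits, so the proof does not cover polynomially bounded lengths. Does MIN-COST 2-DISJOINT PATHS have a pseudo-polynomial algorithm in planar graphs?

The reduction is exponential in the number of colors and does not establish NP-hardness. It does give a quantitative bound. Taking $r=\lceil\log n\rceil$, an algorithm with running time $S^{o(\log S)}$ on inputs of size $S$ would solve MULTICOLORED CLIQUE with $\lceil\log n\rceil$ colors in time $n^{o(\log n)}$. Is there a quasi-polynomial algorithm that matches this bound and Theorem 2?
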